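# Entanglement Can Raise the Degrees of Freedom of a Point-to-Point Gaussian Channel with CSIT from Almost Zero to Almost One

Claude

*Autonomous unpublished manuscript*

**Abstract.** With non-signaling assistance, channel state information at the transmitter (CSIT) is known to be worth as much as state information at both ends. We show that quantum entanglement can deliver almost all of this benefit on a linear Gaussian channel, at the scale of degrees of freedom (DoF). For every $\epsilon>0$ there is a fixed point-to-point channel with one transmit antenna and finitely many receive antennas that has at most $\epsilon$ DoF classically, even with non-causal CSIT, and at least $1-\epsilon$ DoF with entanglement and causal CSIT. Without interference the channel has one DoF. The scheme spends about one ebit per bit, which is nearly optimal. The main step is a classical converse that holds uniformly in the signal-to-noise ratio. It is proved by amplifying the failure of a non-Shannon information inequality under polymatroid duality into an unbounded gap.

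## 1 Introduction

In a channel with state, the output $Y$ depends on the input $X$ and on a random state $S$. The classical capacity was found by Shannon [1] for causal CSIT and by Gelfand and Pinsker [2] for non-causal CSIT. In wireless applications the state is typically additive interference. Such interference costs nothing in Costa's setting [3], but it can be costly when part of the channel is known only to the receiver. The first-order measure of this cost is the number of degrees of freedom (DoF), i.e., the coefficient of $\frac12\log P$ in the capacity as the power $P$ grows.

These results assume that the terminals share only classical resources. For a point-to-point channel without state, neither entanglement [4] nor any other non-signaling (NS) resource [5] increases capacity. With state, Yao and Jafar showed that NS assistance raises the capacity to $\max_{\mathsf P_{X|S}}I(X;Y\mid S)$, as if the receiver also knew the state. They proved this for non-causal CSIT in [6] and for causal CSIT in [7], and they found large NS gains in the DoF of wireless networks in [8]. General NS resources are not known to be physically available. A stated purpose of [6], [7] is therefore to locate settings where *quantum* resources might give large gains.

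Less is known about entanglement itself. Capacity formulas exist [9], [10], but they optimize over quantum systems of unbounded dimension. The closest earlier result is [11], which gives finite-alphabet point-to-point channels with causal CSIT where entanglement gains up to about $21.6\%$. Unbounded gains are shown in [12] for multiple access channels with several entangled transmitters. To our knowledge, it has been open whether entanglement can change the DoF of a point-to-point Gaussian channel at all.

We show that it can change them from almost zero to almost the interference-free value (Theorem 1 and Corollary 1). Table 1 compares this with earlier results.

**Table 1.** Gains in Shannon capacity from entanglement on classical channels.

| Setting | Gain | Reference |
|---|---|---|
| Point-to-point, no state | none | [4] |
| Point-to-point, causal CSIT | factor approaching $12/\pi^2$ | [11] |
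| Multiple access, causal CSIT | unbounded factor | [12] |
| Point-to-point Gaussian, causal or non-causal CSIT | from $\le\epsilon$ to $\ge1-\epsilon$ DoF | This work, Cor. 1 |

Our coding scheme runs a variant of the entangled strategy for the hidden matching problem [13], [14] on each signal level, and decodes with the square-root measurement [15].

The classical converse is the harder part. Classical bounds for hidden matching concern messages that are short compared with the size of the problem. Here the channel is fixed while the input carries arbitrarily many bits, and the encoder may code jointly over all signal levels. We therefore need an entropy inequality that is uniform in the alphabet size (Theorem 2). Its proof starts from the inequality of Makarychev, Makarychev, Romashchenko and Vereshchagin [16] and from Kaced's counterexample to the dual of that inequality [17]. A recursion, similar in spirit to the lexicographic products of [18], turns this small violation into an unbounded gap. A coupling argument ties the gap to the channel. Violations of classical entropy inequalities by quantum entropies were recently reported by Fanizza [19]; we do not use that result.

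## 2 Preliminaries

### 2.1 Notation

We write $[n]=\{1,\ldots,n\}$, $x^n=(x_1,\ldots,x_n)$ and $e(x)=\exp(2\pi\sqrt{-1}\,x)$. Logarithms are to base $2$, and $H_b$ is the binary entropy function. Bold letters are vectors, and $\lfloor\cdot\rfloor$ acts entrywise. For a vector $\mathbf v$ of length $K$ and $\mathbf g\in[K]^N$, we write $\mathbf v[\mathbf g]=(v_{g_1},\ldots,v_{g_N})$.

### 2.2 Information-theoretic quantities

We use the following facts. The first two are standard [20].

*F1.* An integer random variable with second moment at most $v$ has entropy at most $\frac12\log\big(2\pi e(v+\frac1{12})\big)$.

*F2.* If the law of $\xi$ is a type of length $m$ with at most $8$ atoms, then its type class has between $(m+1)^{-8}2^{mH(\xi)}$ and $2^{mH(\xi)}$ elements.

*F3* [16]. Any five finite random variables satisfy
$$
\begin{aligned}
I(A;B)\le{}& I(A;B|C)+I(A;B|D)+I(C;D)\\
&+I(A;B|E)+I(A;E|B)+I(B;E|A).
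\end{aligned}
$$
By averaging, this remains true when every term is conditioned on a further random variable.

### 2.3 Channel with state

**Definition 1 (The $(N,K)$ channel).** The transmitter has one antenna and the receiver has $N$. In each channel use, antenna $j\in[N]$ observes
$$
Y_j=jX+S_j+J_{G_j}+Z_j. \tag{1}
$$
Here $X\in\mathbb R$ is the input. The variables $S_1,\ldots,S_N,J_1,\ldots,J_K$ are $\mathcal N(0,P)$, the variables $Z_1,\ldots,Z_N$ are $\mathcal N(0,1)$, and $G_1,\ldots,G_N$ are uniform on $[K]$. All of them are independent, and i.i.d. across channel uses. The transmitter knows $\mathbf S$. The receiver observes $(\mathbf Y,\mathbf G)$.

With $\mathbf h=(1,2,\ldots,N)$, the channel is $\mathbf Y=\mathbf hX+\mathbf S+\mathbf J[\mathbf G]+\mathbf Z$. Each antenna hears interference known to the transmitter, and one of $K$ interferers whose signals neither terminal knows. Only the receiver knows which antenna hears which interferer.

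## 3 Entanglement-assisted coding with causal CSIT

### 3.1 Coding schemes

A uniform message $W$ is sent over $n$ channel uses, subject to $\sum_{i=1}^n\mathbb E[X_i^2]\le nP$.

In a *classical scheme with non-causal CSIT*, $X^n$ is a possibly random function of $(W,\mathbf S^n)$. The decoded message $\widehat W$ is computed from $(\mathbf Y^n,\mathbf G^n)$. The terminals may share randomness.

In an *entanglement-assisted scheme with causal CSIT*, as in [11], the terminals share a finite-dimensional quantum state that is prepared independently of the message and the channel. At time $i$ the transmitter obtains $X_i$ by a measurement of its part, chosen according to $(W,\mathbf S^i)$. The receiver obtains $\widehat W$ by a measurement of its part, chosen according to $(\mathbf Y^n,\mathbf G^n)$.

### 3.2 Rate, capacity and DoF

A rate $R$ is achievable if there are schemes with at least $2^{nR}$ messages and $\Pr(\widehat W\ne W)\to0$. Let $C^{\rm C,nc}(P)$ and $C^{\rm EA,ca}(P)$ be the suprema of the achievable rates for the two classes, and let
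$$
d^{\rm C,nc}=\limsup_{P\to\infty}\frac{C^{\rm C,nc}(P)}{\frac12\log P},\qquad
d^{\rm EA,ca}=\liminf_{P\to\infty}\frac{C^{\rm EA,ca}(P)}{\frac12\log P}.
$$
The parameters $N$ and $K$ stay fixed in these limits.

### 3.3 Results

Throughout, $N\ge128$, $4\le K\le N$ and $\gamma=10^{-4}$. For a sufficiently large absolute constant $c$, define
$$
\delta(N,K)=c\,\log N\left(\frac{\log\log K}{\log K}\right)^{1+\gamma}.
$$

**Theorem 1.** *For the $(N,K)$ channel,*
$$
d^{\rm EA,ca}\ \ge\ 1-\frac{\log K+2\log\lceil\log N\rceil+12}{\log N}, \tag{2}
$$
$$
d^{\rm C,nc}\ \le\ \delta(N,K). \tag{3}
$$

The proof is in Section 5.

**Corollary 1.** *For every $\epsilon>0$ there are $N$ and $K$ such that $d^{\rm C,nc}\le\epsilon$ and $d^{\rm EA,ca}\ge1-\epsilon$.*

*Proof.* Take $\log K=\lceil(\log N)^{1-\gamma/2}\rceil$ and let $N\to\infty$. The right side of (2) tends to $1$. Also $(\log K)^{1+\gamma}\ge(\log N)^{1+\gamma/3}$, so $\delta(N,K)\to0$. ∎

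We make four observations.

*O1:* The classical scheme is given non-causal CSIT and the assisted scheme only causal CSIT. The separation therefore holds within each of the two settings. On one fixed channel, the additive gain grows without bound as $P\to\infty$.

*O2:* Without interference the channel has one DoF. The NS expression of [6], [7] also evaluates to one DoF when $K<N$, because two antennas then share an interferer, which cancels in their difference. Thus entanglement achieves almost the whole gain that the NS formula suggests.

*O3:* The classical DoF cannot be exactly zero. With probability $1/K$ we have $G_1=G_2$, and then $Y_2-Y_1=X+(S_2-S_1)+(Z_2-Z_1)$. Precoding against $S_2-S_1$ gives $1/K$ DoF.

*O4:* The values of $N$ that our proof needs in Corollary 1 are astronomically large. Both parts of the proof also use that the gains are integers of size at most $N$. DoF can depend on such arithmetic structure [21], and we make no claim for generic gains.

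The bound (3) rests on the following inequality, whose constant does not depend on $q$.

**Theorem 2.** *Let $q$ be a prime and let $\mathbf T$ be any random vector in $\mathbb F_q^N$. Let $\theta$, $\boldsymbol\Theta$ and $\mathbf G$ be uniform on $\mathbb F_q$, $\mathbb F_q^K$ and $[K]^N$, with all four variables independent. Then*
$$
H(\mathbf T+\theta\mathbf h)-H(\mathbf T+\boldsymbol\Theta[\mathbf G]\mid\mathbf G)\ \le\ \delta(N,K)\log q. \tag{4}
$$

The proof is in Section 6.

## 4 Extension: Limited Entanglement and a Broadcast Channel

The same bounds determine how much entanglement is needed. They also give a DoF gain for a single transmitter that has no side information.

**Theorem 3.** *Choose $N,K$ so that the right side of (2) is at least $1-\epsilon$ and $\delta(N,K)\le\epsilon$.*

*(a) Let $\alpha\in[0,1]$, and restrict the receiver's quantum system to dimension at most $P^{\alpha n/2}$. With causal or non-causal CSIT, the assisted capacity divided by $\frac12\log P$ has all its limit points in $[\alpha-\epsilon,\alpha+\epsilon]$.*

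*(b) Consider the broadcast channel with $N+1$ inputs $(X,S_1,\ldots,S_N)$, each of average power at most $P$. Receiver 1 observes $(\mathbf Y,\mathbf G)$ as in (1). Receiver 2 observes $\mathbf S$ in independent standard Gaussian noise. The sum DoF are at most $N+\epsilon$ classically. They are at least $N+1-\epsilon$ if the transmitter is entangled with Receiver 1.*

The proof is in Appendix A.

## 5 Proof of Theorem 1

### 5.1 Coding scheme

Set
$$
L=\lceil\log N\rceil,\qquad \beta=NL,\qquad M=\Big\lfloor\frac N{KL}\Big\rfloor,\qquad \Lambda=\Big\lfloor\frac{\log P}{2\log\beta}\Big\rfloor .
$$
We may assume $M\ge1$, since otherwise the right side of (2) is negative.

We describe one channel use. For each signal level $t\in[\Lambda]$, the terminals share a fresh copy of the state $N^{-1/2}\sum_{j=1}^N|j\rangle|j\rangle$. Level $t$ carries a symbol $V_t\in\{0,\ldots,M-1\}$.

**[Transmitter]** The transmitter measures its half of copy $t$ in the orthonormal basis
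$$
N^{-1/2}\sum_{j}e\big(-\beta^{-t}S_j-jm/N\big)|j\rangle,\qquad m=0,\ldots,N-1 .
$$
The outcome $m_t$ is uniform, and the receiver's half is left in the state $N^{-1/2}\sum_je(\beta^{-t}S_j+jm_t/N)|j\rangle$. The transmitter sends
$$
X=\frac1N\sum_{t=1}^{\Lambda}x_t\beta^t,\qquad x_t=(m_t-V_t)\bmod N .
$$
Since $\beta\ge N$, we have $\frac1N\sum_{\tau\le t}x_\tau\beta^\tau\le\beta^t$ for every $t$. Hence $0\le X\le\sqrt P$. Since $N$ divides $\beta$, we also have
$$
\beta^{-t}X\equiv x_t/N+\rho_t\pmod 1,\qquad 0\le\rho_t\le1/\beta. \tag{5}
$$

**[Receiver]** On copy $t$, the receiver applies the unitary $|j\rangle\mapsto e(-\beta^{-t}Y_j)|j\rangle$. By (1) and (5), $\mathbf S$ cancels and the state becomes
$$
|\psi'\rangle=N^{-1/2}\sum_je\big(jV_t/N-\beta^{-t}J_{G_j}-j\rho_t-\beta^{-t}Z_j\big)|j\rangle. \tag{6}
$$
Let $\mathcal A_k=\{j:G_j=k\}$. The receiver measures which set $\mathcal A_k$ contains $j$. On outcome $k$, it applies the square-root measurement for the vectors
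$$
|\psi_{v,k}\rangle=|\mathcal A_k|^{-1/2}\sum_{j\in\mathcal A_k}e(jv/N)|j\rangle,\qquad v=0,\ldots,M-1,
$$
and calls the result $\widehat V_t$.

### 5.2 Analysis

Let $|\psi\rangle$ be the state (6) without the terms $j\rho_t$ and $\beta^{-t}Z_j$. Then
$$
\mathbb E\|\psi'-\psi\|^2\le\frac{4\pi^2}N\sum_j\mathbb E(j\rho_t+\beta^{-t}Z_j)^2\le\frac{8\pi^2}{L^2}.
$$
Replacing $\psi'$ by $\psi$ therefore changes the error probability by at most $9/L$.

For the state $\psi$ with $V_t=v$, outcome $k$ has probability $|\mathcal A_k|/N$ and leaves $\psi_{v,k}$ up to a global phase. Let $\Gamma$ be the Gram matrix of $\psi_{0,k},\ldots,\psi_{M-1,k}$. The square-root measurement succeeds with probability $\big((\sqrt\Gamma)_{vv}\big)^2$ [15]. Since $\sqrt x\ge(3x-x^2)/2$ for $x\ge0$,
$$
(\sqrt\Gamma)_{vv}\ge1-\tfrac12\sum_{v'\ne v}|\Gamma_{vv'}|^2 .
$$
So the error probability is at most $\sum_{v'\ne v}|\Gamma_{vv'}|^2$.

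Given $|\mathcal A_k|=a\ge1$, the set $\mathcal A_k$ is a uniform $a$-subset of $[N]$. For $v'\ne v$ this gives
$$
\mathbb E|\Gamma_{vv'}|^2=\frac1{a^2}\Big(a-\frac{a(a-1)}{N-1}\Big)\le\frac1a .
$$
Each $k$ thus contributes at most $\frac aN\cdot\frac Ma$ to the error probability, for a total of at most $KM/N\le1/L$. Hence $\Pr(\widehat V_t\ne V_t)\le10/L$.

The procedure creates a discrete memoryless channel from $V^\Lambda$ to $\widehat V^\Lambda$, over which an ordinary code can be used. Take the $V_t$ independent and uniform. By Fano's inequality,
$$
\begin{aligned}
C^{\rm EA,ca}(P)&\ge\sum_tI(V_t;\widehat V_t)\ge\Lambda\Big(\log M-\frac{10}L\log M-1\Big)\\
&\ge\Lambda(\log N-\log K-\log L-12).
\end{aligned}
$$
Since $\Lambda/(\frac12\log P)\to1/(\log N+\log L)$, this proves (2).

### 5.3 Classical converse

Here $O(\cdot)$ hides constants that depend only on $N$ and $K$. Let $P\ge1$, and fix a prime $q\in[\sqrt P,2\sqrt P]$. Write $\hat{\mathbf S}_i=\lfloor\mathbf S_i\rfloor\bmod q$ and $\hat{\mathbf J}_i=\lfloor\mathbf J_i\rfloor\bmod q$, where $i$ is the time index.

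If $S\sim\mathcal N(0,P)$, then $H(\lfloor S\rfloor)\ge h(S)$, and $H(\lfloor S/q\rfloor)=O(1)$ by F1. Hence
$$
H(\lfloor S\rfloor\bmod q)\ge\log q-O(1). \tag{7}
$$

Let $(W,X^n,\mathbf S^n)$ be any variables that are independent of $(\mathbf J^n,\mathbf G^n,\mathbf Z^n)$, with $X$ and each $S_j$ of average power at most $P$. We will show that
$$
I(W;\mathbf Y^n|\mathbf G^n)\le nN\log q-H(\hat{\mathbf S}^n|W)+n\delta(N,K)\log q+O(n). \tag{8}
$$
To deduce (3), let $W$ be the message together with the shared randomness. It is independent of $\mathbf S^n$, so the first two terms on the right sum to $O(n)$ by (7). Fano's inequality then gives $C^{\rm C,nc}(P)\le\delta(N,K)\log q+O(1)$.

**[Quantization]** Define
$$
\bar{\mathbf Y}_i=\mathbf h\lfloor X_i\rfloor+\lfloor\mathbf S_i\rfloor+\lfloor\mathbf J_i\rfloor[\mathbf G_i],\qquad
\mathbf T_i=\big(\mathbf h\lfloor X_i\rfloor+\lfloor\mathbf S_i\rfloor\big)\bmod q,
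$$
and let $\hat{\mathbf Y}_i=\bar{\mathbf Y}_i\bmod q=\mathbf T_i+\hat{\mathbf J}_i[\mathbf G_i]$. The difference $\mathbf Y_i-\bar{\mathbf Y}_i$ is $\mathbf Z_i$ plus a bounded vector. Therefore
$$
I(W;\mathbf Y^n|\bar{\mathbf Y}^n,\mathbf G^n)\le h(\mathbf Y^n-\bar{\mathbf Y}^n)-h(\mathbf Z^n)=O(n).
$$
By F1 and concavity, $H(\bar{\mathbf Y}^n)\le nN\log q+O(n)$. It follows that
$$
I(W;\mathbf Y^n|\mathbf G^n)\le nN\log q-H(\hat{\mathbf Y}^n|W,\mathbf G^n)+O(n). \tag{9}
$$

**[Uniform shifts]** Let $\theta_i\in\mathbb F_q$ and $\boldsymbol\Theta_i\in\mathbb F_q^K$ be uniform and independent of everything else. Put
$$
\mathbf A_i=\mathbf T_i+\theta_i\mathbf h,\qquad \mathbf B_i=\mathbf T_i+\boldsymbol\Theta_i[\mathbf G_i].
$$
Given $(W,\mathbf G^n)$, the sequence $(\hat{\mathbf Y}_i+\boldsymbol\Theta_i[\mathbf G_i])_i$ has the same law as $\mathbf B^n$. It depends on $\boldsymbol\Theta^n$ only through $\hat{\mathbf J}^n+\boldsymbol\Theta^n$. Thus, by (7),
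$$
\begin{aligned}
H(\mathbf B^n|W,\mathbf G^n)-H(\hat{\mathbf Y}^n|W,\mathbf G^n)
&=I\big(\boldsymbol\Theta^n;(\hat{\mathbf Y}_i+\boldsymbol\Theta_i[\mathbf G_i])_i\mid W,\mathbf G^n\big)\\
&\le I(\boldsymbol\Theta^n;\hat{\mathbf J}^n+\boldsymbol\Theta^n)\\
&=nK\log q-H(\hat{\mathbf J}^n)=O(n).
\end{aligned}\tag{10}
$$
Next, $\mathbf A_i=\hat{\mathbf S}_i+(\lfloor X_i\rfloor+\theta_i)\mathbf h$, and modulo $q$ the sequence $(\lfloor X_i\rfloor+\theta_i)_i$ is independent of $(W,\mathbf S^n)$. Conditioning on this sequence gives
$$
H(\mathbf A^n|W)\ge H(\hat{\mathbf S}^n|W). \tag{11}
$$

**[Single-letterization]** Let $U_i=(W,\mathbf B^{i-1},\mathbf A_{i+1},\ldots,\mathbf A_n,(\mathbf G_l)_{l\ne i})$. Replacing $\mathbf A_i$ by $\mathbf B_i$ one index at a time gives
$$
H(\mathbf A^n|W)-H(\mathbf B^n|W,\mathbf G^n)=\sum_{i=1}^n\big[H(\mathbf A_i|U_i)-H(\mathbf B_i|U_i,\mathbf G_i)\big]. \tag{12}
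$$
Here we used that $(\theta_i,\boldsymbol\Theta_i,\mathbf G_i)$ is independent of $(U_i,\mathbf T_i)$. For the same reason, Theorem 2 applies to the law of $\mathbf T_i$ given each value of $U_i$. So each summand is at most $\delta(N,K)\log q$. Combining (9)–(12) proves (8). ∎

## 6 Proof of Theorem 2

Fix $q$ and the law of $\mathbf T$.

### 6.1 Preliminary steps

**[Entropy added by a subspace]** For subspaces $\mathcal V,\mathcal W$ of $\mathbb F_q^N$, let $\mathbf R_{\mathcal V}$ and $\mathbf R_{\mathcal W}$ be uniform on them, independent of each other and of $\mathbf T$. Define
$$
\begin{aligned}
\mathsf F(\mathcal V|\mathcal W)&=H(\mathbf T+\mathbf R_{\mathcal W}+\mathbf R_{\mathcal V})-H(\mathbf T+\mathbf R_{\mathcal W})\\
&=I(\mathbf R_{\mathcal V};\mathbf T+\mathbf R_{\mathcal W}+\mathbf R_{\mathcal V}),
\end{aligned}
$$
and $\mathsf F(\mathcal V)=\mathsf F(\mathcal V|\{0\})$. The sum $\mathbf R_{\mathcal V}+\mathbf R_{\mathcal W}$ is uniform on $\mathcal V+\mathcal W$. Together with data processing, this gives three properties.

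*P1.* $0\le\mathsf F(\mathcal V|\mathcal W)\le\dim\mathcal V\cdot\log q$.

*P2.* $\mathsf F(\mathcal V+\mathcal V'|\mathcal W)=\mathsf F(\mathcal V|\mathcal W)+\mathsf F(\mathcal V'|\mathcal W+\mathcal V)$.

*P3.* $\mathsf F(\mathcal V|\mathcal W)$ is non-increasing in $\mathcal W$. It is non-decreasing and subadditive in $\mathcal V$.

**[A dual inequality]** For a function $f$ on the subsets of $[5]$, let
$$
I_f(a;b|E)=f(E\cup\{a\})+f(E\cup\{b\})-f(E\cup\{a,b\})-f(E).
$$
Writing sets as strings, define the linear functional
$$
\begin{aligned}
\Phi(f)={}&I_f(1;2|45)+I_f(1;2|35)+I_f(3;4|125)\\
&+I_f(1;2|34)+I_f(1;5|34)+I_f(2;5|34)-I_f(1;2|345).
\end{aligned}
$$

**Lemma 1.** *For any subspaces $\mathcal V_1,\ldots,\mathcal V_5,\mathcal W$, the function $f(E)=\mathsf F(\sum_{i\in E}\mathcal V_i\mid\mathcal W)$ satisfies $\Phi(f)\ge0$.*

*Proof.* Take independent $\mathbf R_i$ uniform on $\mathcal V_i$, and let $\mathbf O=\mathbf T+\mathbf R_{\mathcal W}+\sum_{i=1}^5\mathbf R_i$. For $\mathbf R_E=(\mathbf R_i)_{i\in E}$,
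$$
\begin{aligned}
H(\mathbf R_E|\mathbf O)&=H(\mathbf R_E)+H(\mathbf O|\mathbf R_E)-H(\mathbf O)\\
&=\sum_{i\in E}H(\mathbf R_i)+f([5]\setminus E)-f([5]).
\end{aligned}
$$
Hence $I(\mathbf R_a;\mathbf R_b|\mathbf R_E,\mathbf O)=I_f(a;b|E')$, where $E'=[5]\setminus(E\cup\{a,b\})$. Now F3 for $(\mathbf R_1,\ldots,\mathbf R_5)$, conditioned on $\mathbf O$, states exactly that $\Phi(f)\ge0$. ∎

**[Kaced's distribution]** Entropy itself can violate $\Phi\ge0$ [17]. Let $\xi=(\xi_1,\ldots,\xi_5)$ take the values
$$
\begin{aligned}
&00000,\ 01100,\ 10010,\ 11000\quad\text{with probability }1/16\text{ each},\\
&00001,\ 01001,\ 10001,\ 11001\quad\text{with probability }3/16\text{ each}.
\end{aligned}
$$
For $g(E)=H(\xi_E)$, the seven terms of $\Phi(g)$ are
$$
\begin{aligned}
&I_g(1;2|45)=I_g(1;2|35)=\tfrac3{16}\big(\log3-\tfrac43\big)<0.048,\\
&I_g(1;2|34)=\tfrac78\big(1-H_b(\tfrac37)\big)<0.014,\\
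&I_g(3;4|125)=I_g(1;5|34)=I_g(2;5|34)=0,\\
&I_g(1;2|345)=\tfrac18 .
\end{aligned}
$$
Thus $\Phi(g)<-1/80$. We also need
$$
2<H(\xi)\le3,\qquad H(\xi_i|\xi_E)\in\{0\}\cup[\tfrac18,1]. \tag{13}
$$
The first statement holds because $H(\xi)=2+H_b(\frac14)$. For the second, suppose some value of $\xi_E$ leaves $\xi_i$ undetermined. Both values of $\xi_i$ then have mass at least $1/16$ jointly with it. Since $H_b(x)\ge2\min(x,1-x)$, that value contributes at least $1/8$.

**Lemma 2.** *Let $\lambda\ge0$, $f(\emptyset)=0$ and $\Phi(f)\ge0$. Suppose that $f(E\cup\{i\})-f(E)\ge\lambda H(\xi_i|\xi_E)$ for all $E$ and all $i\notin E$. Then*
$$
f([5])\ge\big(1+\tfrac1{1680}\big)\lambda H(\xi).
$$

*Proof.* The function $r=f-\lambda g$ is non-decreasing, and $r(\emptyset)=0$. Each of the seven terms of $\Phi(r)$ is a difference of two increments of $r$, so its absolute value is at most $r([5])$. Hence
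$$
7r([5])\ge\Phi(r)=\Phi(f)-\lambda\Phi(g)\ge\lambda/80 .
$$
The claim follows because $H(\xi)\le3$. ∎

**[Labels and hashing]** A *label* is any function on $[K]$. We view labels as random variables under the uniform law on $[K]$. We say that $u$ *has $t$ bits given* $w$ if $\Pr(u=x\mid w=y)\le2^{-t}$ for all values $x,y$. Put $\ell=5+\log\log K$.

**Lemma 3.** *Suppose $u$ has $t$ bits given $w$, and $\mathcal M$ is a non-empty set with $\log|\mathcal M|\le t-\ell$. Then there is an $\mathcal M$-valued function $v$ of $u$ such that, for all $x\in\mathcal M$ and all values $y$,*
$$
\frac1{2|\mathcal M|}\le\Pr(v=x\mid w=y)\le\frac3{2|\mathcal M|}.
$$

*Proof.* Map each value of $u$ to an independent uniform element of $\mathcal M$. For fixed $(x,y)$, the quantity $2^t\Pr(v=x\mid w=y)$ is a sum of independent variables in $[0,1]$. Its mean is $\mu=2^t/|\mathcal M|\ge32\log K$. By the Chernoff bound, it leaves $[\mu/2,3\mu/2]$ with probability at most $2\exp(-\mu/12)<K^{-2}$. There are at most $K^2$ pairs $(x,y)$, because $|\mathcal M|\le2^t\le K$. ∎

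### 6.2 The value of one bit

For a label $u$, define the subspace
$$
\mathcal V_u(\mathbf G)=\big\{\big(\phi(u(G_1)),\ldots,\phi(u(G_N))\big):\ \phi\text{ is any }\mathbb F_q\text{-valued function}\big\}.
$$
If $v$ is a function of $u$, then $\mathcal V_v\subseteq\mathcal V_u$. Let ${\rm id}$ be the identity label, and let $\langle\mathbf h\rangle$ be the span of $\mathbf h$. Given $\mathbf G$, the vector $\boldsymbol\Theta[\mathbf G]$ is uniform on $\mathcal V_{\rm id}$. By P2 and P3, the left side of (4) satisfies
$$
\mathsf F(\langle\mathbf h\rangle)-\mathbb E\,\mathsf F(\mathcal V_{\rm id})\ \le\ \mathbb E\,\mathsf F(\langle\mathbf h\rangle\mid\mathcal V_{\rm id})\ \triangleq\ D, \tag{14}
$$
where the expectations are over $\mathbf G$. Define
$$
\Delta(u|w)=\mathbb E\,\mathsf F(\mathcal V_u|\mathcal V_w),\qquad s=\lceil34\log N\rceil,\qquad \kappa=\frac{\max\{D-N^{-1}\log q,\,0\}}{2s}.
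$$
We show that one fresh bit of a label adds at least $\kappa$ to $\Delta$. Section 6.3 then shows that the value of $t$ bits grows faster than linearly in $t$.

**Lemma 4.** *Let $b$ be a $\{0,1\}$-valued label with $\Pr(b=1\mid w=y)\in[\frac14,\frac34]$ for all $y$. Then $\Delta(b|w)\ge\kappa$.*

*Proof.* The plan is to write $\mathbf h$ as an integer combination of $2s$ vectors, each distributed as $(b(G_j))_j$.

Let $a_1,\ldots,a_s$ be independent and uniform on $[N^4]$. Fix $p\in[\frac14,\frac34]$ and $j\in[N]$. Given $a^s$, let $\nu$ be the law of the integer $\sum_ra_rB_r$, where the $B_r$ are i.i.d. Bernoulli$(p)$. Let $\nu_j$ be the shift of $\nu$ by $j$. The Fourier transform of $\nu$ satisfies
$$
|\hat\nu(x)|^2=\prod_{r=1}^s\big(1-2p(1-p)(1-\cos2\pi a_rx)\big).
$$
For $N^{-4}\le|x|\le\frac12$ we have $|\mathbb E\cos2\pi a_rx|\le1/(2N^4|x|)\le\frac12$. For these $x$, therefore, $\mathbb E|\hat\nu(x)|^2\le(13/16)^s\le N^{-10}$. By Parseval's identity,
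$$
\begin{aligned}
\mathbb E\|\nu-\nu_j\|_2^2&=\int_{-1/2}^{1/2}|1-e(jx)|^2\,\mathbb E|\hat\nu(x)|^2\,dx\\
&\le2N^{-4}(2\pi N^{-3})^2+4N^{-10}\le83N^{-10}.
\end{aligned}
$$
Both laws are supported on a common set of at most $2sN^4$ integers. By the Cauchy–Schwarz inequality and $N\ge128$,
$$
\mathbb E\,\tfrac12\|\nu-\nu_j\|_1\le\tfrac12\sqrt{166s}\;N^{-3}\le N^{-2}. \tag{15}
$$

Now draw $\mathbf G$ and $a^s$ independently, and let $y_j=w(G_j)$. Given these, and independently for each $j$, draw two tuples $(G_j^{(r)})_{r\in[s]}$ and $(\tilde G_j^{(r)})_{r\in[s]}$. Each tuple has i.i.d. entries that are uniform on $w^{-1}(y_j)$. Couple the two tuples so as to maximize the probability that
$$
\sum_ra_r\,b(\tilde G_j^{(r)})=j+\sum_ra_r\,b(G_j^{(r)}). \tag{16}
$$
The two sides have laws $\nu$ and $\nu_j$, with $p=\Pr(b=1\mid w=y_j)$. By (15) and the union bound, (16) holds for all $j$ with probability at least $1-1/N$. On that event,
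$$
\mathbf h\in\sum_{r=1}^s\big(\mathcal V_b(\mathbf G^{(r)})+\mathcal V_b(\tilde{\mathbf G}^{(r)})\big).
$$

Each of the $2s$ vectors $\mathbf G^{(r)},\tilde{\mathbf G}^{(r)}$ is uniform on $[K]^N$ and defines the same subspace $\mathcal V_w$ as $\mathbf G$. Apply P3 on the event above and P1 on its complement, and take expectations. This gives
$$
D\le\mathbb E\,\mathsf F(\langle\mathbf h\rangle|\mathcal V_w)\le2s\,\Delta(b|w)+N^{-1}\log q .
$$
Since also $\Delta(b|w)\ge0$, the lemma follows. ∎

### 6.3 Amplification

**Lemma 5.** *There is an absolute constant $c_0$ such that the following holds with $t_0=c_0\ell$. If $t\ge t_0$ and $u$ has $t$ bits given $w$, then*
$$
\Delta(u|w)\ge\kappa\Big(\frac t{32t_0}\Big)^{1+\gamma}. \tag{17}
$$

*Proof.* Let $\eta=10^{-4}$. For a given $t$, let $m$ be the largest multiple of $16$ with $mH(\xi)\le t-\ell$. Then $mH(\xi)\ge t-\ell-48$. Choose $c_0\ge2$ so large that, for every $K\ge4$ and $t\ge c_0\ell$,
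$$
mH(\xi)\ge(1-\eta)t,\qquad 8\log(m+1)+2\le\eta m/8. \tag{18}
$$
We prove (17) for all $t\in[t_0,2^r\cdot32t_0]$ and all labels $u,w$, by induction on $r\ge0$.

For $r=0$, Lemma 3 with $\mathcal M=\{0,1\}$ gives a function $b$ of $u$ to which Lemma 4 applies. Hence $\Delta(u|w)\ge\Delta(b|w)\ge\kappa$, which implies (17).

For the inductive step, let $t>32t_0$. We split $u$ into five labels that imitate $\xi$. Let $\mathcal T_E$ be the length-$m$ type class of $\xi_E$. By F2, $\log|\mathcal T_{[5]}|\le t-\ell$. Lemma 3 with $\mathcal M=\mathcal T_{[5]}$ gives a function $v=(v_1,\ldots,v_5)$ of $u$, with each $v_i\in\{0,1\}^m$.

Under the uniform law on $\mathcal T_{[5]}$, the projection onto $E$ is uniform on $\mathcal T_E$. Given $w$, the probabilities of $v$ are between $\frac12$ and $\frac32$ times the uniform ones. So, for $i\notin E$, every conditional probability of $v_i$ given $(w,v_E)$ is at most
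$$
\frac{3|\mathcal T_E|}{|\mathcal T_{E\cup\{i\}}|}\le3(m+1)^8\,2^{-mH(\xi_i|\xi_E)} .
$$
Suppose $H(\xi_i|\xi_E)>0$. By (13) and (18), $v_i$ has $t'=(1-\eta)mH(\xi_i|\xi_E)$ bits given $(w,v_E)$, and
$$
t_0<t/32\le t'\le t/2 .
$$
The induction hypothesis therefore applies to the labels $v_i$ and $(w,v_E)$. It yields
$$
\Delta\big(v_i\mid(w,v_E)\big)\ge\lambda H(\xi_i|\xi_E),\qquad
\lambda\triangleq\frac{\kappa\,(t/32)^\gamma(1-\eta)m}{(32t_0)^{1+\gamma}}. \tag{19}
$$
When $H(\xi_i|\xi_E)=0$, (19) holds by P1.

Let $f(E)=\mathbb E\,\mathsf F(\sum_{i\in E}\mathcal V_{v_i}\mid\mathcal V_w)$. By Lemma 1 and linearity, $\Phi(f)\ge0$. Since $\mathcal V_w+\sum_{l\in E}\mathcal V_{v_l}\subseteq\mathcal V_{(w,v_E)}$, properties P2 and P3 give
$$
f(E\cup\{i\})-f(E)\ge\Delta\big(v_i\mid(w,v_E)\big)\ge\lambda H(\xi_i|\xi_E).
$$
Every $\mathcal V_{v_i}$ lies in $\mathcal V_u$. Hence Lemma 2 and (18) give
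$$
\Delta(u|w)\ge f([5])\ge\kappa\Big(\frac t{32t_0}\Big)^{1+\gamma}\cdot\frac{(1-\eta)^2(1+\frac1{1680})}{32^\gamma}.
$$
The last numerator exceeds $1.00039$, while $32^\gamma<1.00035$. This completes the induction. ∎

### 6.4 Completing the proof

We claim that the left side of (4) is at most
$$
\Big[\frac1N+2s\Big(\frac{32t_0}{\log K}\Big)^{1+\gamma}\Big]\log q. \tag{20}
$$
If $\log K<t_0$, the bracket exceeds $1$ and the claim follows from P1. If the left side of (4) is not positive, the claim is trivial.

Otherwise $\mathbb E\,\mathsf F(\mathcal V_{\rm id})<\mathsf F(\langle\mathbf h\rangle)\le\log q$. The label ${\rm id}$ has $\log K$ bits given a constant label $w$. By P3 and Lemma 5,
$$
\log q\ge\mathbb E\,\mathsf F(\mathcal V_{\rm id})\ge\Delta({\rm id}|w)\ge\kappa\Big(\frac{\log K}{32t_0}\Big)^{1+\gamma}.
$$
By the definition of $\kappa$, this bounds $D$ by (20). The claim now follows from (14).

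Finally, $s\le35\log N$, $t_0\le6c_0\log\log K$ and $K\le N$. So the bracket in (20) is at most $\delta(N,K)$ for a suitable absolute constant $c$. ∎

## 7 Conclusion

Entanglement between one transmitter and one receiver can recover almost all the DoF that a linear Gaussian channel loses to interference, using only the current state. On the same channel, classical codes recover almost none, even with the whole state sequence known in advance. Almost the full non-signaling gain from CSIT is therefore attainable within quantum mechanics on some Gaussian channels. Our converse decays very slowly. The true order of the classical DoF of the $(N,K)$ channel, and the smallest number of antennas that allows a DoF gain, remain open.

## Appendix A: Proof of Theorem 3

*(a)* Use only $\lfloor\alpha\Lambda\rfloor$ levels in Section 5.1. The receiver's dimension per channel use is then at most $N^{\alpha\Lambda}\le P^{\alpha/2}$. By Section 5.2, the scheme achieves at least $\alpha(1-\epsilon)\ge\alpha-\epsilon$ DoF.

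For the converse, any assisted scheme satisfies
$$
I(W;\widehat W)\le I(W;\mathbf Y^n|\mathbf G^n)+I(W;\widehat W|\mathbf Y^n,\mathbf G^n).
$$
The classical variables $(W,X^n,\mathbf S^n)$ satisfy the hypotheses of (8), and $W$ is independent of $\mathbf S^n$. So the first term is at most $n\epsilon\log q+O(n)$. By Holevo's bound [22], the second term is at most the logarithm of the receiver's dimension, which is at most $\frac{\alpha n}2\log P$. Fano's inequality completes the proof.

*(b)* Let $\mathbf S^n$ carry an ordinary code for Receiver 2, which achieves $N$ DoF. The law of the state (6) does not depend on $\mathbf S$. The scheme of Section 5.1 therefore gives Receiver 1 at least $1-\epsilon$ DoF at the same time.

For a classical code, let $W$ be Receiver 1's message together with the shared randomness. Fano's inequality, the quantization step of Section 5.3, and F1 applied to $\lfloor\mathbf S^n/q\rfloor$ give
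$$
nR_2\le H(\lfloor\mathbf S^n\rfloor\mid W)+O(n)\le H(\hat{\mathbf S}^n|W)+O(n).
$$
Bound $nR_1$ by (8) and add the two bounds. The term $H(\hat{\mathbf S}^n|W)$ cancels, leaving $R_1+R_2\le(N+\epsilon)\log q+O(1)$. ∎
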